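\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Conj}[Thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exa}[Thm]{Example}
\newcommand{\bw}{{\boldsymbol{w}}}
\newcommand{\bv}{{\boldsymbol{v}}}
\newcommand{\bu}{{\boldsymbol{u}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}

\begin{document}
\title[$L$-matrices, $C$-matrices and odd potentials]{$L$-matrices, $C$-matrices and odd potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee, Lee and Mills attached reflections and an $L$-matrix to each mutation sequence and compared them with the $C$-matrix modulo $2$. We lift this comparison to the integers. For a suitable ordering of the indices, corresponding rows of $C$ and $L$ are $\pm(x+y)$ and $x-y$ with $x,y\ge0$. This holds for all quivers with at most four vertices, all mutation-acyclic skew-symmetrizable matrices, and all quivers from unpunctured surfaces. It proves, in these cases, their conjecture that the reflections depend only on the seed. The bound four is sharp: the conjecture fails in every rank $n\ge5$. We also disprove their conjecture that the reflections are given by curves without self-intersections.
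\end{abstract}

\maketitle

\section{Introduction}

For an acyclic exchange matrix, the $c$-vectors are real roots and mutation acts on them by reflections \cite{ST,Se}. In general there is no root system at hand. Lee, Lee and Mills \cite{LLM} proposed to keep the reflections anyway, and to represent them by means of a generalized intersection matrix (GIM). This paper is about how much of the acyclic picture survives in their construction.

Let $\mathcal I=\{1,\dots,n\}$, and let $B=[b_{ij}]$ be an integer matrix such that $BD$ is skew-symmetric, where $D=\mathrm{diag}(d_1,\dots,d_n)$ and $d_i\in\mathbb Z_{>0}$. We draw $i\to j$ when $b_{ij}>0$. A mutation sequence $\bw$ turns $[B\ I]$ into $[B^\bw\ C^\bw]$. Each row $c_i^\bw$ of $C^\bw$ is nonzero, with entries all $\ge0$ or all $\le0$ \cite{DWZ2,GHKK}, and we write $c_i^\bw>0$ or $c_i^\bw<0$ accordingly. Mutation at $k$ negates $c_k^\bw$, and it adds $|b_{ik}^\bw|c_k^\bw$ to $c_i^\bw$ when $b_{ik}^\bw c_k^\bw>0$.

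A \emph{companion} of $B$ is a GIM $A=[a_{ij}]$ with $a_{ii}=2$, $|a_{ij}|=|b_{ij}|$ for $i\ne j$, and $AD$ symmetric. Each linear ordering $\prec$ of $\mathcal I$ gives one:
\begin{equation}\label{gim}
a_{ij}=b_{ij}\ \text{ if } i\prec j,\qquad a_{ij}=-b_{ij}\ \text{ if } i\succ j .
\end{equation}
A companion defines a symmetric form $(\alpha_i,\alpha_j)=a_{ij}d_j$ on $\mathbb Z^n=\bigoplus\mathbb Z\alpha_i$. The group $\mathcal W=\langle s_1,\dots,s_n\mid s_i^2=1\rangle$ acts by $\pi(s_i)x=x-d_i^{-1}(x,\alpha_i)\alpha_i$.

\begin{Def}[\cite{LLM}]
Start from $r_i=s_i$ and $l_i=\alpha_i$, and put
\[
(r_i^{\bw[k]},\,l_i^{\bw[k]})=\begin{cases}
(r_k^\bw r_i^\bw r_k^\bw,\ \pi(r_k^\bw)l_i^\bw)&\text{if } b_{ik}^\bw c_k^\bw>0,\\
(r_k^\bw,\ -l_k^\bw)&\text{if } i=k,\\
(r_i^\bw,\ l_i^\bw)&\text{otherwise.}
\end{cases}
\]
The \emph{$L$-matrix} $L^\bw$ has rows $l_i^\bw$. We also set $A^\bw=[a_{ij}^\bw]$, where $a^\bw_{ij}=(l_i^\bw,l_j^\bw)/d_j$.
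\end{Def}

Thus $\pi(r_i^\bw)$ is the reflection in $l_i^\bw$. The sign of $l_i^\bw$ is immaterial in \cite{LLM}, and we have fixed a convenient one. The main theorem of \cite{LLM} recovers $C^\bw$ from operators that are congruent to the $r_i^\bw$ modulo $2$. For the vectors it gives
\begin{equation}\label{mod2}
L^\bw\equiv C^\bw\pmod 2 .
\end{equation}
The same paper makes two conjectures. The curves in the first are recalled in Section~\ref{sec-conj}.

\begin{Conj}\label{conj-curve}
Fix an ordering and its GIM. For each $\bw$ there are non-self-intersecting admissible curves $\eta_i$ with $\pi(r_i^\bw)=\pi(s(\eta_i))$ for all $i$.
\end{Conj}

\begin{Conj}\label{conj-seed}
Every $B$ has an ordering whose GIM is \emph{pseudo-acyclic}, meaning that $C^\bw=C^\bv$ implies $\pi(r_i^\bw)=\pi(r_i^\bv)$ for all $i$.
\end{Conj}

For acyclic $B$ with its Cartan matrix, Conjecture~\ref{conj-curve} is due to Felikson--Tumarkin \cite{FT} when all arrows are multiple and to Nguyen \cite{Ng} in general, and Conjecture~\ref{conj-seed} follows from \cite{ST}. Ervin, Jackson, Lee and Lee \cite{EJLL} proved Conjecture~\ref{conj-seed} in mutation type $A_n$, and expected it in type $D_n$ and for unpunctured surfaces. For forks and fork-preserving sequences, Ervin, Jackson, Lee and Nguyen \cite{EJLN} constructed the curves and showed that $L^\bw$ and $C^\bw$ agree up to the signs of their entries.

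Our main result strengthens \eqref{mod2}.

\begin{Thm}\label{thm-main}
Assume that $B$ is
\begin{enumerate}
\item[(a)] skew-symmetric with $n\le4$, or
\item[(b)] skew-symmetrizable and mutation equivalent to an acyclic matrix, or
\item[(c)] the matrix of a triangulated surface with boundary and without punctures.
\end{enumerate}
Then there is an ordering such that, for every $\bw$ and $i$,
\begin{equation}\label{split}
c_i^\bw=\pm(x+y),\qquad l_i^\bw=x-y\qquad\text{for some } x,y\in\mathbb Z_{\ge0}^n .
\end{equation}
Its GIM is pseudo-acyclic. In particular, Conjecture~\ref{conj-seed} holds for $B$.
\end{Thm}

Part (b) includes all finite and affine types. The theorem comes from a criterion valid for every quiver: \eqref{split} holds whenever $|a_{ij}^\bv|\le|b_{ij}^\bv|$ for $i\ne j$ and all initial segments $\bv$ of $\bw$ (Theorem~\ref{thm-dom}). The next result shows that the bound in (a) is optimal and settles both conjectures.

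\begin{Thm}\label{thm-false}
\begin{enumerate}
\item For each $n\ge5$ there is a skew-symmetric $n\times n$ matrix with no pseudo-acyclic companion. Hence Conjecture~\ref{conj-seed} is false.
\item There are a skew-symmetric $4\times4$ matrix and a sequence $\bw$ such that, for every companion, no non-self-intersecting admissible curve $\eta$ satisfies $\pi(r_4^\bw)=\pi(s(\eta))$. Hence Conjecture~\ref{conj-curve} is false for every ordering.
\end{enumerate}
\end{Thm}

The idea behind \eqref{split} is to read a GIM as a $\mathbb Z/2$-grading of the arrows. Then $x$ and $y$ count even and odd arrows to frozen vertices, and a potential of odd degree controls the cancellations. We rely on the quivers with potentials of Derksen, Weyman and Zelevinsky \cite{DWZ1}, whose graded mutation is due to Amiot and Oppermann \cite{AO}. Igusa and Kim \cite{IK} used group weights on arrows to reprove sign coherence, and they already exploit the freedom to weight arrows that lie on no oriented cycle. Mutation of companions and the sign condition on triangles come from \cite{BGZ,Se}. The ordering in (b) is that of Speyer and Thomas \cite{ST}; for quivers see also Neville \cite{Ne}.

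\begin{Exa}
Take the quiver with arrows $2\to3\to4\to2$ and $2,3,4\to1$, and let $\bw=[1,2,3,4,2]$. It is observed in \cite{LLM} that $c_1^\bw=(5,2,2,2)$ is not a L\"osung for any companion. For the ordering $1\prec4\prec3\prec2$ one finds $l_1^\bw=(3,0,2,2)$. So \eqref{split} holds with $x=(4,1,2,2)$ and $y=(1,1,0,0)$.
\end{Exa}

\subsection{Organization of the paper}
Section~\ref{sec-conj} proves Theorem~\ref{thm-false}. Section~\ref{sec-main} states the general criterion and derives Theorem~\ref{thm-main} from it. The arguments with potentials are collected in Section~\ref{sec-proof}.

\section{Conjectures}\label{sec-conj}

In this section $B$ is skew-symmetric and $D=I$. We begin with an obstruction to Conjecture~\ref{conj-seed}.

\begin{Lem}\label{lem-pent}
If $b_{ij}^\bw=1$, $c_i^\bw>0$, $c_j^\bw>0$ and $|a_{ij}^\bw|=3$ for some $\bw,i,j$, then $A$ is not pseudo-acyclic.
\end{Lem}

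\begin{proof}
By the pentagon relation \cite{FZ}, the sequences $\bw[i,j,i,j,i]$ and $\bw[j,i,j,i,j]$ both interchange rows $i$ and $j$ of $C^\bw$. So they give the same $C$-matrix. Put $p=r_i^\bw$ and $q=r_j^\bw$. In the first sequence, conjugation between the indices $i,j$ occurs at steps $3,4,5$, and the final $r_i$ is $(pq)^2p$. In the second it occurs at steps $1,2,3$, and the final $r_i$ is $(qp)^3q$. These have the same image only if $\pi(pq)^6=1$. But on the plane spanned by $l_i^\bw$ and $l_j^\bw$, the map $\pi(pq)$ has trace $3^2-2=7$, so it has infinite order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-false}(1)]
Let $B$ be any skew-symmetric matrix whose principal submatrix on $\{1,\dots,5\}$ is
\begin{equation}\label{Y}
\begin{bmatrix}0&1&-1&1&-1\\-1&0&3&0&0\\1&-3&0&0&0\\-1&0&0&0&2\\1&0&0&-2&0\end{bmatrix},
\end{equation}
and let $A$ be any companion. Replacing some $\alpha_j$ by $-\alpha_j$ only conjugates $\pi$. So we may assume $a_{1j}=-1$ for $j=2,3,4,5$. We have $a_{23}=\pm3$ and $a_{45}=\pm2$. Below we record only the indices $1,\dots,5$.

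Mutation at $1$ gives the arrows $2,4\to1\to3,5$ and $3\to4\to5\to2$, all simple, together with $b_{23}^{[1]}=2$. The vectors $c_2,\dots,c_5$ are positive, and
\[
l_2=\alpha_2,\qquad l_3=\alpha_1+\alpha_3,\qquad l_4=\alpha_4,\qquad l_5=\alpha_1+\alpha_5 .
\]
Thus $a_{45}^{[1]}=a_{45}-1$. If $a_{45}=-2$, then Lemma~\ref{lem-pent} applies to the pair $(4,5)$.

Suppose $a_{45}=2$. Mutation at $4$ creates an arrow $3\to5$ and changes $l_3$ to $\alpha_1+\alpha_3+\alpha_4$, whose pairing with $l_5$ is $1$. Now mutate at $5$. For $\bw=[1,4,5]$ we obtain
\[
b_{23}^\bw=1,\qquad c_2^\bw=l_2^\bw=\alpha_2,\qquad c_3^\bw=2\alpha_1+\alpha_3+\alpha_4+\alpha_5,\qquad l_3^\bw=\alpha_3+\alpha_4-\alpha_5 .
\]
Hence $a_{23}^\bw=a_{23}=\pm3$, and Lemma~\ref{lem-pent} applies to the pair $(2,3)$.
\end{proof}

Conjecture~\ref{conj-seed} is refined in \cite{LLM} into two statements. The first is that some ordering gives each oriented chordless cycle an odd number of edges with $a_{ij}>0$. The second is that every such ordering is pseudo-acyclic. Both are false.

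\begin{Exa}
For the matrix \eqref{Y}, the ordering $2\prec4\prec1\prec3\prec5$ gives each of the two oriented triangles exactly one positive edge. This refutes the second statement.

For the first, take nine vertices $v_i,p_i,q_i$ $(i\in\mathbb Z/3)$ and the arrows $v_i\to p_i\to v_{i+1}\to q_i\to v_i$. These three squares, the hexagon through the $p_i$, and the hexagon through the $q_i$ are oriented chordless cycles. Every arrow lies on exactly two of them. So for any companion, the five numbers of positive edges have an even sum and cannot all be odd.
\end{Exa}

We turn to curves. For $\sigma\in S_n$, the surface $\Sigma_\sigma$ is glued from two $n$-gons $P_1,P_2$, each with sides labelled $T_{\sigma(1)},\dots,T_{\sigma(n)}$ in cyclic order, by identifying sides with equal labels. An admissible curve $\eta$ joins two vertices and avoids the vertices otherwise. It crosses sides $T_{i_1},\dots,T_{i_m}$ transversally, and $s(\eta)=s_{i_1}\cdots s_{i_m}$ is required to be a reflection of $\mathcal W$. There is also a condition on the two ends in \cite{LLM}, which we will not need. Any $\sigma$ is allowed in Conjecture~\ref{conj-curve}.

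\begin{Lem}\label{lem-six}
Let $n=4$, and let $\eta$ be an admissible curve on $\Sigma_\sigma$ without self-intersections. Then one of the six pairs $\{i,j\}$ does not occur as adjacent letters in the reduced word of $s(\eta)$.
\end{Lem}

\begin{proof}
The sides cut $\eta$ into disjoint pieces lying alternately in $P_1$ and $P_2$. A piece with both ends on one side $T_i$ cuts off a disc containing no vertex, and any piece inside this disc is of the same kind. Pushing an innermost one across $T_i$ removes two crossings and creates no self-intersection. So we may assume that $i_1\cdots i_m$ is reduced.

This word is a palindrome of odd length. Hence the piece between crossings $h$ and $h+1$, and the piece between crossings $m-h$ and $m-h+1$, join the same two sides and lie in different polygons. If all six pairs occurred, the square $P_1$ would contain pieces joining each of its two pairs of opposite sides. These pieces would meet.
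\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-false}(2)]
Let
\[
B=\begin{bmatrix}0&5&-5&-5\\-5&0&50&-50\\5&-50&0&-50\\5&50&50&0\end{bmatrix},\qquad \bw=[1,3,1,2,1,4,2,3].
\]
The first six steps run around a mutation cycle of the kind studied in \cite{FN}. Each row of the table below shows the state after one mutation. We write $i$ for $s_i$ and $r_i=g\,t_i\,g^{-1}$.
\[
\begin{array}{c|c|l|l|l}
k&\{i:b_{ik}>0\}\text{ before}&(b_{12},b_{13},b_{14},b_{23},b_{24},b_{34})&g&(t_1,t_2,t_3,t_4)\\\hline
1&3,4&(-5,5,5,25,-75,-50)&1&(1,121,3,4)\\
3&1,2,4&(-5,-5,5,-25,-75,50)&13&(1,121,3,4)\\
1&2,3&(5,5,-5,-25,-50,75)&13&(1,2,131,4)\\
2&1,3,4&(-5,5,-5,25,50,75)&132&(1,2,131,4)\\
1&2,4&(5,-5,5,50,50,50)&1321&(1,2,3,4)\\
4&1,2,3&(5,-5,-5,50,-50,-50)&13214&(1,2,3,4)\\
2&1,4&(-5,245,-5,-50,50,-2550)&13214&(212,2,3,242)\\
3&1,4&&13214&(32123,2,3,32423)
\end{array}
\]
The table uses the fact that $c_k>0$ at every step, which we check now. Until the first mutation at an index $j$, column $j$ of $C$ is unchanged. This covers steps $1,2,4,6$. At each of steps $2,4,6$, every other $c$-vector acquires a positive $j$th entry. This covers steps $3,5,7$, and also step $8$, since step $7$ does not change $c_3$.

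So $r_4^\bw$ has the reduced word $13214\,32423\,41231$, in which all six pairs occur. By Lemma~\ref{lem-six}, it remains to prove that $\pi$ is faithful for every companion.

Let $\beta_1,\dots,\beta_6$ be the vectors $\alpha_i$ and $\pi(s_1)\alpha_i$ for $i=2,3,4$, and let $\rho_p$ be the reflection in $\beta_p$. For $p\ne q$, the pairing $(\beta_p,\beta_q)$ is $\pm50$, $\pm50\pm25$ or $-23$. Thus $23\le|(\beta_p,\beta_q)|\le75$. Call a vector $z$ \emph{ready for $p$} if $h=|(z,\beta_p)|$ is nonzero and $|(z,\beta_q)|\le5h$ for all $q$. In that case
\[
|(\rho_pz,\beta_p)|=h,\qquad 18h\le|(\rho_pz,\beta_q)|\le80h\quad(q\neq p),
\]
so $\rho_pz$ is ready for every $q\ne p$.

Consider a product $\rho_{p_m}\cdots\rho_{p_1}$ with $m\ge1$ and consecutive indices distinct. For $q\ne p_1$, the vector $\beta_q$ is ready for $p_1$. Its image under the product has a pairing of absolute value at least $18\cdot23>75$ with some $\beta_p$. So the product is not the identity. Hence $\pi$ is injective on the index two subgroup generated by $s_i$ and $s_1s_is_1$ for $i=2,3,4$. Its kernel is then a normal subgroup of order at most two, hence central, hence trivial.
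\end{proof}

\section{Main Theorem}\label{sec-main}

The matrix $A^\bw$ need not be a companion of $B^\bw$. The property that matters is an inequality.

\begin{Def}
A \emph{pair} $(B,A)$ consists of a skew-symmetric integer matrix $B$ and a symmetric integer matrix $A$ with diagonal entries $2$ and $A\equiv B\pmod 2$. It is \emph{dominated} if $|a_{ij}|\le|b_{ij}|$ for all $i\ne j$. For a dominated pair and a sign $\delta$, define the pair $\mu_k^\delta(B,A)=(\mu_kB,A')$ as follows, for distinct $i,j\ne k$:
\[
a'_{ik}=\delta\,\mathrm{sgn}(b_{ik})\,a_{ik},\qquad
a'_{ij}=\begin{cases}a_{ij}-a_{ik}a_{kj}&\text{if } b_{ik}b_{kj}>0,\\ a_{ij}&\text{otherwise.}\end{cases}
\]
We say that $(B,A)$ is \emph{dominated along $\bw$} if it and all its successive mutations along $\bw$ are dominated.
\end{Def}

The choice of the signs $\delta$ does not affect this property. Indeed, $\mu_k^+$ and $\mu_k^-$ differ by negating row and column $k$ of $A'$, and such sign changes commute with mutation. Note also that $\mu_k^-\mu_k^+(B,A)=(B,A)$ when $\mu_k^+(B,A)$ is dominated.

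\begin{Lem}\label{lem-gram}
Let $(B,A)$ be dominated, and let $z_1,z_2,\dots$ have Gram matrix $A$. Negate $z_k$, and reflect $z_i$ in $z_k$ whenever $\delta b_{ik}>0$. The new Gram matrix is that of $\mu_k^\delta(B,A)$. In particular, if $(B^\bw,A^\bw)$ is dominated, then $(B^{\bw[k]},A^{\bw[k]})=\mu_k^\delta(B^\bw,A^\bw)$, where $\delta$ is the sign of $c_k^\bw$.
\end{Lem}

\begin{proof}
Let $i,j\ne k$. If both or neither of $z_i,z_j$ is reflected, their pairing is unchanged and $b_{ik}b_{kj}\le0$. If exactly one is reflected, the pairing becomes $a_{ij}-a_{ik}a_{kj}$. In this case either $b_{ik}b_{kj}>0$, or $b_{ik}b_{kj}=0$ and then $a_{ik}a_{kj}=0$ by domination. Finally, the pairing of $z_i$ with $z_k$ is preserved if $z_i$ is reflected and is negated otherwise.
\end{proof}

Here is the general form of the main theorem.

\begin{Thm}\label{thm-dom}
Let $A$ be a companion of a skew-symmetrizable matrix $B$.
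\begin{enumerate}
\item[(D1)] If $B$ is skew-symmetric and $(B,A)$ is dominated along $\bw$, then \eqref{split} holds for $\bw$ and all $i$.
\item[(D2)] If \eqref{split} holds for all $\bw$ and $i$, then $A$ is pseudo-acyclic.
\end{enumerate}
\end{Thm}

We prove (D2) now and postpone (D1) to Section~\ref{sec-proof}.

\begin{proof}[Proof of (D2)]
Sign coherence gives the identity \cite{NZ}
\begin{equation}\label{CBC}
B^\bw D=C^\bw BD\,(C^\bw)^\top .
\end{equation}
Suppose $C^\bw=C^\bv$, so that also $B^\bw=B^\bv$. Let $\bu$ be $\bw$ followed by the reverse of $\bv$. Then $[B^\bu\ C^\bu]=[B\ I]$. By \eqref{split} we have $l_i^\bu=\pm\alpha_i$, so $\pi(r_i^\bu)=\pi(s_i)$ for all $i$. Applying $\bv$ gives $\pi(r_i^{\bu\bv})=\pi(r_i^\bv)$. On the other hand, mutation at $k$ preserves $b_{ik}c_k$, so two consecutive mutations at $k$ restore every $r_i$. Therefore $r_i^{\bu\bv}=r_i^\bw$.
\end{proof}

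To apply (D1), we describe domination in terms of potentials.

\begin{Def}
A \emph{signed quiver} is a loop-free quiver with a sign $\eps(x)=\pm1$ on each arrow $x$. An arrow or a cycle is \emph{odd} if the product of its signs is $-1$, and \emph{even} otherwise. A potential is \emph{odd} if all its cycles are odd. The pair of a signed quiver is given, for $i\ne j$, by
\[
b_{ij}=\#\{i\to j\}-\#\{j\to i\},\qquad a_{ij}=-\sum_{x\text{ joining } i,\,j}\eps(x).
\]
\end{Def}

Deleting an odd $2$-cycle does not change the pair. If there is no $2$-cycle on $\{i,j\}$, then $|a_{ij}|\le|b_{ij}|$. If there is a $2$-cycle on $\{i,j\}$ but no odd one, then all arrows between $i$ and $j$ have the same sign, and $|a_{ij}|>|b_{ij}|$. Each dominated pair comes from a unique signed quiver $Q(B,A)$ without $2$-cycles. For the GIM \eqref{gim}, an arrow $i\to j$ is odd exactly when $i\prec j$.

A potential is \emph{nondegenerate along $\bw$} if its successive mutations along $\bw$, in the sense of \cite{DWZ1}, have no $2$-cycles.

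\begin{Prop}\label{prop-pot}
A dominated pair $(B,A)$ is dominated along $\bw$ if and only if $Q(B,A)$ has an odd potential that is nondegenerate along $\bw$. In particular, domination along $\bw$ does not depend on the signs of arrows that lie on no oriented cycle.
\end{Prop}

This too is proved in Section~\ref{sec-proof}. We now deduce Theorem~\ref{thm-main}. By (D2), only \eqref{split} needs proof.

\begin{proof}[Proof of Theorem~\ref{thm-main}(a)]
After adding isolated vertices we may assume $n=4$. A \emph{model} of a pair $(B,A)$ is a tournament on $\mathcal I$ with a sign $\eps_{ij}=\eps_{ji}$ on each edge, such that $b_{ij}\ge0$ for each edge $i\to j$ and $a_{ij}=-\eps_{ij}|b_{ij}|$. A pair with a model is dominated. Call a triangle \emph{admissible} if it is cyclically oriented with sign product $-1$, or not cyclically oriented with sign product $+1$. Call the model \emph{good} if all four triangles are admissible, or if there is a source or sink whose opposite triangle is admissible.

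Up to isomorphism, the only tournament on four vertices without a source or sink is
\[
4\to3\to2\to1\to4,\qquad 4\to2,\qquad 3\to1,
\]
and it has two oriented triangles. Every other tournament has at most one. Since each edge lies in two triangles, the number of inadmissible triangles has the same parity as the number of oriented ones.

\smallskip\noindent\underline{Step 1: some ordering gives a good model.}
Extend the quiver of $B$ to a tournament, and give the edge $i\to j$ the sign $-1$ exactly when $i\prec j$. For the displayed tournament, the natural ordering makes all triangles admissible. In any other tournament, choose a source or sink and order the opposite triangle so that one edge ascends if it is oriented, and none ascends if it is not.

\smallskip\noindent\underline{Step 2: mutation of models.}
Suppose the three triangles containing $k$ are admissible. We construct a model of $(B',A')=\mu_k^+(B,A)$ in which they are again admissible. Reverse the edges at $k$, and negate the signs of those that pointed away from $k$. If $i$ and $j$ are on the same side of $k$, keep the edge between them; this triangle stays admissible. If $i\to k\to j$, put $\theta=\eps_{ik}\eps_{kj}$. Admissibility says that $a_{ij}=-\theta b_{ij}$, and so
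\[
a'_{ij}=-\theta(b_{ij}+b_{ik}b_{kj})=-\theta b'_{ij}.
\]
Take the edge $i\to j$ with sign $\theta$ if $b'_{ij}\ge0$, and the edge $j\to i$ with sign $-\theta$ otherwise. The new path $j\to k\to i$ has sign $-\theta$, so the triangle is admissible in both cases.

If $k$ is a source or sink, the same recipe gives a model with no admissibility assumption, and it leaves the triangle opposite to $k$ untouched.

\smallskip\noindent\underline{Step 3: a pair with a good model is dominated along every $\bw$.}
We use induction on the length of $\bw=[k,\dots]$. If $k$ is a source or sink with admissible opposite triangle, then the mutated model is good and we are done. Otherwise one of the following holds:
\begin{enumerate}
\item[(i)] all triangles are admissible;
\item[(ii)] some source or sink $v\ne k$ has an admissible opposite triangle.
\end{enumerate}
In case (ii), Proposition~\ref{prop-pot} allows us to change the signs of the edges at $v$. We do so to make both triangles containing $v$ and $k$ admissible.

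In either case Step 2 now applies, and it suffices to show that the new model is good. This is clear if the triangle $T$ opposite to $k$ is admissible in it. If not, then by parity the new tournament has exactly one oriented triangle, and the vertex $v'$ opposite to it is a source or sink. Suppose $v'=k$. Then $T$ was already oriented and inadmissible before the mutation. This contradicts (i), and it contradicts (ii) because $T$ contains $v$. So $v'\ne k$, and the triangle opposite to $v'$ contains $k$ and is admissible. The new model is therefore good.

Steps 1 and 3, together with (D1), give \eqref{split}.
\end{proof}

For part (b) we need the following consequences of the work of Speyer and Thomas.

\begin{Lem}\label{lem-ST}
Let $B_0$ be acyclic, let $A_0$ be its companion with nonpositive off-diagonal entries, and let $\bu$ be any mutation sequence.
\begin{enumerate}
\item $A_0^\bu$ is the GIM \eqref{gim} of $B_0^\bu$ for some ordering.
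\item The quiver of $B_0^\bu$ becomes acyclic after reversing each arrow whose two ends have $c$-vectors of opposite signs.
\end{enumerate}
\end{Lem}

\begin{proof}
In this situation mutation acts on $c$-vectors by reflections, that is, $L^\bu=C^\bu$ \cite{ST}. By \cite[Theorem 1.1]{ST}, the $c_i^\bu$ are, up to sign, the classes of modules $M_i$ that can be ordered into an exceptional sequence over a hereditary algebra. The Euler form $E$ of this algebra has symmetrization $A_0D$ and antisymmetrization $\pm B_0D$. By \eqref{CBC},
\[
E(c_i^\bu,c_j^\bu)+E(c_j^\bu,c_i^\bu)=a_{ij}^\bu d_j,\qquad
E(c_i^\bu,c_j^\bu)-E(c_j^\bu,c_i^\bu)=\pm b_{ij}^\bu d_j,
\]
with one global sign. Moreover $E(c_j^\bu,c_i^\bu)=0$ when $M_j$ comes after $M_i$. This gives (1), for the exceptional ordering or its reverse.

It also shows that the quiver in (2), or its opposite, has an arrow $i\to j$ only if $\mathrm{Hom}(M_i,M_j)\ne0$ or $\mathrm{Ext}^1(M_j,M_i)\ne0$. For an exceptional sequence this relation has no cycles \cite[\S4.2]{ST}.
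\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}(b)]
Write $B=B_0^\bu$ with $B_0$ acyclic, and put $A=A_0^\bu$. By Lemma~\ref{lem-ST}(1), $A$ comes from an ordering. We reduce to quivers by the standard device of unfolding.

Let $I_i$ be a copy of $\mathbb Z/d_i$. For $p\in I_i$ and $q\in I_j$, put $g=\gcd(d_i,d_j)$ and
\[
(\wt B_0)_{pq}=\begin{cases}(B_0)_{ij}\,g/d_i&\text{if } p\equiv q \pmod g,\\0&\text{otherwise.}\end{cases}
\]
This is an acyclic skew-symmetric integer matrix. It is invariant under the finite cyclic group $G$ generated by $p\mapsto p+1$, and its column sums over $I_i$ are the entries of $B_0$. Let $\wt A_0$ be its companion with nonpositive off-diagonal entries. By Lemmas~\ref{lem-ST}(1) and~\ref{lem-gram}, the pair $(\wt B_0,\wt A_0)$ is dominated along every sequence.

Lift a mutation at $k$ to the mutations at all vertices of $I_k$, and write $\wt\bw$ for the lift of $\bw$. We claim that after any lifted sequence, no path of length $1$ or $2$ joins two vertices of one orbit. By induction, the mutations within an orbit commute. So the extended matrix is $G$-invariant, and the $c$-vectors in an orbit have a common sign. The translates of such a path would then form a closed walk whose arrows are all kept or all reversed in Lemma~\ref{lem-ST}(2). This is impossible, which proves the claim. Thus the diagonal blocks are zero, and no block $I_i\times I_j$ has entries of both signs.

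Let $(\wt B,\wt A)$ be any pair obtained from $(\wt B_0,\wt A_0)$ by a lifted sequence, and let $(\bar B,\bar A)$ be its matrices of column sums over the orbits. Take each as an initial pair. The embedding $\alpha_j\mapsto\sum_{q\in I_j}\wt\alpha_q$ is isometric. We claim that, for $q\in I_j$,
\begin{equation}\label{fold}
\bar b_{ij}^\bw=\sum_{p\in I_i}\wt b_{pq}^{\,\wt\bw},\qquad
\bar a_{ij}^\bw=\sum_{p\in I_i}\wt a_{pq}^{\,\wt\bw},\qquad
\bar c_i^\bw=\sum_{p\in I_i}\wt c_p^{\,\wt\bw},\qquad
\bar l_i^\bw=\sum_{p\in I_i}\wt l_p^{\,\wt\bw}.
\end{equation}
We use induction on $\bw$. The formulas for $b$ and $c$ persist because each block has constant sign. The formula for $a$ follows from that for $l$ and $G$-invariance.

For $l$, domination shows that the $\wt l_q$ with $q\in I_k$ are pairwise orthogonal, and that $\wt a_{pq}=0$ whenever $p\ne q$ and $\wt b_{pq}=0$. So if $\bar b_{ik}\bar c_k>0$, the lifted mutation sends $\wt l_p$, for $p\in I_i$, to $\wt l_p-\sum_{q\in I_k}\wt a_{pq}\wt l_q$. Summing over $p$ gives $\bar l_i-\bar a_{ik}\bar l_k$, as required. Otherwise the $\wt l_p$ are all unchanged, or all negated if $i=k$. This proves \eqref{fold}.

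Applied to $(\wt B_0,\wt A_0)$, \eqref{fold} shows that $(\wt B,\wt A)=(\wt B_0^{\wt\bu},\wt A_0^{\wt\bu})$ has column sums $(B,A)$. This pair is dominated along every sequence, so it satisfies \eqref{split} by (D1). Now apply \eqref{fold} to it and add the decompositions \eqref{split} over an orbit. The $c$-vectors in an orbit have a common sign, so we obtain \eqref{split} for $(B,A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}(c)]
Each internal triangle, that is, each triangle with no side on the boundary, gives an oriented $3$-cycle. The sum of these cycles is a nondegenerate potential \cite[Theorem 31]{La}. By Proposition~\ref{prop-pot} and (D1), it suffices to order the arcs so that each of these cycles has exactly one ascending arrow.

List the internal triangles by decreasing distance, in the dual graph, from the set of non-internal triangles. Each shares a side $z$ with a strictly nearer triangle, and $z$ is then not a side of any earlier triangle in the list. We insert arcs into the ordering one triangle at a time. Given a cycle $x\to y\to z\to x$, first insert $x$ and $y$ arbitrarily if they are not yet present. Then insert $z$ so that $x\prec z\prec y$ or $z\prec y\prec x$. In both cases exactly one arrow ascends. Any remaining arcs are inserted arbitrarily.
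\end{proof}

\subsection{Some observations}
By (D2) and Theorem~\ref{thm-false}(1), no companion of the matrix \eqref{Y} satisfies \eqref{split} for all sequences. So Theorem~\ref{thm-main} cannot be extended to all quivers of any rank above four. Domination is sufficient for being pseudo-acyclic but not necessary, since every companion is pseudo-acyclic when the exchange graph is a tree.

Two questions are left open here. For matrices that are not skew-symmetric, we prove \eqref{split} only in the mutation-acyclic case; in particular we do not decide Conjecture~\ref{conj-seed} for all such matrices of rank four. We also do not decide Conjecture~\ref{conj-curve} in rank three.

\section{Proof of Proposition~\ref{prop-pot} and of (D1)}\label{sec-proof}

We work over $\mathbb C$, write paths from left to right, and consider potentials up to cyclic equivalence. Let $\mathfrak m$ be the ideal generated by the arrows in the completed path algebra. The Jacobian algebra $J(Q,W)$ is the quotient by the closed ideal generated by the cyclic derivatives $\partial_zW$.

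Let $Q$ have no $2$-cycles. We recall the construction of $\mu_k(Q,W)$ from \cite[\S\S4--5]{DWZ1}. First, add an arrow $[xy]\colon i\to j$ for each path $xy\colon i\to k\to j$, and replace each arrow $x$ at $k$ by a reversed arrow $x^*$. The new potential is
\[
\wt W=[W]+\sum[xy]\,y^*x^*,
\]
where $[W]$ is $W$ with each such path $xy$ replaced by $[xy]$. Second, make a linear change of arrows so that
\begin{equation}\label{red}
\wt W=\sum_p(x_py_p+x_pu_p+v_py_p)+W_0,
\end{equation}
where $u_p,v_p\in\mathfrak m^2$, and $W_0\in\mathfrak m^3$ involves none of the distinct arrows $x_p,y_p$. Iterating the substitution $x_p\mapsto x_p-v_p$, $y_p\mapsto y_p-u_p$ gives, in the limit, a potential $\sum x_py_p+W'$ with $W'\in\mathfrak m^3$ free of the $x_p,y_p$. Finally, delete the arrows $x_p,y_p$ and keep $W'$.

We use two results of \cite{DWZ1}. Mutation is a well-defined involution on right-equivalence classes (Theorems 5.2 and 5.7). Mutation at $k$ preserves the algebra $(1-e_k)J(1-e_k)$, by an isomorphism that fixes the vertex idempotents $e_i$ (Proposition 6.1 and its proof, and Corollary 6.6).

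The first lemma is a $\mathbb Z/2$-graded form of the graded mutation of \cite{AO}.

\begin{Lem}\label{lem-step}
Let $(B,A)$ be dominated, let $W$ be an odd potential on $Q=Q(B,A)$, and fix $k$ and $\delta$.
\begin{enumerate}
\item $\mu_k(Q,W)$ is represented by an odd potential on a signed quiver whose pair is $\mu_k^\delta(B,A)$.
\item There is an odd potential $V$ such that, for all but finitely many $t\in\mathbb C$, the signed quiver obtained in this way from $W+tV$ has no odd $2$-cycles.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) For $x$ ending at $k$ and $y$ starting at $k$, put
\[
\eps([xy])=\eps(x)\eps(y),\qquad \eps(x^*)=\delta\eps(x),\qquad \eps(y^*)=-\delta\eps(y).
\]
The resulting pair is $\mu_k^\delta(B,A)$, and $\wt W$ is odd. For each pair of vertices $i,j$, the quadratic part of $\wt W$ consists of two matrices. One couples even arrows $i\to j$ with odd arrows $j\to i$, and the other couples odd arrows $i\to j$ with even arrows $j\to i$. So the linear change leading to \eqref{red} can be chosen to preserve signs.

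As $\wt W$ is odd, $u_p$ has the sign of $y_p$, and $v_p$ has the sign of $x_p$. Hence all the substitutions preserve signs, and $W'$ is odd. The deleted $2$-cycles $x_py_p$ are odd, so the pair is unchanged.

(2) Since $Q$ has no $2$-cycles, the new $2$-cycles are exactly the $[xy]z$ for which $xyz$ is a $3$-cycle of $Q$ through $k$. So the entries of the matrices in (1) are the coefficients of distinct odd $3$-cycles. Choose a cubic odd $V$ for which all these matrices have maximal rank. Then the same holds for $W+tV$, with finitely many exceptions $t$. For each matrix, the reduction deletes all arrows indexing its rows or all arrows indexing its columns. No odd $2$-cycle remains.
\end{proof}

The next lemma is a variant of \cite[Proposition 7.3]{DWZ1}.

\begin{Lem}\label{lem-open}
If $W$ is nondegenerate along $\bw$ and $V$ is any potential, then $W+tV$ is nondegenerate along $\bw$ for all but finitely many $t$.
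\end{Lem}

\begin{proof}
We prove this for any family $W(t)$ with $W(0)=W$ and coefficients in a ring $\mathbb C[t,f^{-1}]$, where $f(0)\ne0$. Consider the first mutation. For each pair of vertices, the quadratic part of $\wt W(t)$ is one matrix, with rows indexed by the arrows $i\to j$ and columns by the arrows $j\to i$. The mutation has no $2$-cycles exactly when all these matrices have maximal rank, and this holds at $t=0$.

Multiply $f$ by one maximal minor of each matrix, chosen to be nonzero at $0$. The form \eqref{red} can now be reached over $\mathbb C[t,f^{-1}]$, and the subsequent substitutions involve no division. So the mutated potentials form a family of the same kind on a fixed quiver without $2$-cycles. This family specializes to the mutation of $W(t)$ whenever $f(t)\ne0$. Induction on the length of $\bw$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-pot}]
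Suppose an odd potential is nondegenerate along $\bw$. By Lemma~\ref{lem-step}(1), each successive pair comes from a signed quiver without $2$-cycles, and is therefore dominated.

For the converse we use induction on the length of $\bw$. If $\bw$ is empty, take $W=0$. Otherwise write $\bw=[k]\bw'$ and put $(B',A')=\mu_k^+(B,A)$. By induction, $Q'=Q(B',A')$ has an odd potential $W'$ that is nondegenerate along $\bw'$. By Lemmas~\ref{lem-step}(2) and~\ref{lem-open}, we may assume in addition that $\mu_k(Q',W')$, formed with $\delta=-1$, has no odd $2$-cycles.

The pair of this mutation is $(B,A)$, which is dominated. Hence it has no $2$-cycles at all, and it is $Q(B,A)$ with an odd potential $W$. Since mutation is an involution, $\mu_k(Q(B,A),W)$ is right-equivalent to $(Q',W')$. So $W$ is nondegenerate along $\bw$.

The last assertion of the proposition holds because such changes of sign do not alter the set of odd potentials.
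\end{proof}

\begin{proof}[Proof of (D1)]
Add frozen indices $1',\dots,n'$, and consider the dominated pair
\[
\widehat B=\begin{bmatrix}B&I\\-I&0\end{bmatrix},\qquad
\widehat A=\begin{bmatrix}A&-I\\-I&2I\end{bmatrix}.
\]
In $\widehat Q=Q(\widehat B,\widehat A)$ every frozen vertex is a sink. We show by induction that $(\widehat B,\widehat A)$ is dominated along each initial segment of $\bw$.

Suppose this holds for $\bv$, and let $\bv[k]$ be the next segment. By Proposition~\ref{prop-pot}, there is an odd potential $W$ on $\widehat Q$ that is nondegenerate along $\bv$. Mutate it along $\bv[k]$, using Lemma~\ref{lem-step}(1) at each step, and call the result $(Q',W')$. We claim that no $2$-cycle of $Q'$ contains a frozen vertex.

Put $e=\sum_je_{j'}$. Since the frozen vertices are sinks, $eJ(\widehat Q,W)e$ is spanned by the $e_{j'}$. We never mutate at a frozen vertex, so the same is true of $eJ(Q',W')e$. As $W'\in\mathfrak m^3$, the idempotents and the arrows are linearly independent in $J(Q',W')$. Hence $Q'$ has no arrow between frozen vertices, and so $e(\partial_zW')e=0$ for every arrow $z$.

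Modulo $\mathfrak m^3$, the Jacobian ideal is spanned by the elements $\partial_zW'$. A path of length two from a frozen vertex to a frozen vertex would therefore be linearly independent of the $e_{j'}$ in $eJ(Q',W')e$. So no such path exists, and the claim follows.

By the claim, the pair of $Q'$ satisfies the domination inequality at every entry involving a frozen index. At the other entries the inequality holds by hypothesis. This completes the induction.

Finally, choose each sign $\delta$ to be that of the $c$-vector being mutated. View $\widehat A$ as the Gram matrix of vectors $\alpha_i$ and $\alpha_{j'}$, and apply Lemma~\ref{lem-gram}. At each step $\delta\,\widehat b_{j'k}=-\delta c_{kj}\le0$, so the vectors $\alpha_{j'}$ are never reflected, while the vectors $\alpha_i$ become $l_i^\bw$. The $(i,j')$ entries of the final pair are therefore $c_{ij}^\bw$ and $(l_i^\bw,\alpha_{j'})=-l_{ij}^\bw$. Hence
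\[
|l_{ij}^\bw|\le|c_{ij}^\bw|\qquad\text{and}\qquad l_{ij}^\bw\equiv c_{ij}^\bw\pmod2 .
\]
Taking $x_j=\frac12(|c_{ij}^\bw|+l_{ij}^\bw)$ and $y_j=\frac12(|c_{ij}^\bw|-l_{ij}^\bw)$, and using the sign coherence of $c_i^\bw$, we obtain \eqref{split}.
\end{proof}

\end{document}
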